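\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\tlam}{\tilde\lambda}
\newcommand{\MHVb}{\overline{\mathrm{MHV}}}
\newcommand{\Nk}{\mathrm{N}^k\overline{\mathrm{MHV}}}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\ab}[2]{\langle #1\,#2\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\Res}{\mathrm{Res}}

\title{All tree-level gluon and graviton amplitudes from kernel-free functionals on null paths with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kakkad and Kotko obtained the Parke--Taylor factor and a family of $\MHVb$ amplitudes from a kernel-free functional of fields on a random null path in the anti-self-dual plane. They asked whether paths leaving that plane can generate the other helicity sectors. We show that they can. Adding $k$ self-dual steps gives a functional, with flat measure and nearest-neighbor memory, whose momentum-space reduction is the complete $\Nk$ tree superamplitude of $\Ncal=4$ super Yang--Mills theory at every multiplicity. All fields lie on one light front, and there are no propagators or sums over diagrams. Opening the path and replacing matrix products by Poisson brackets gives all tree amplitudes of $\Ncal=8$ supergravity: the $k$-th sector is generated by the $(k+3)$-th power of a single chain, with no determinants. We also prove that the number of steps is optimal. In either theory, no finite sum of path functionals with fewer than $k$ steps out of the anti-self-dual plane produces the $k$-th sector.
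\end{abstract}

\tableofcontents

\section{Introduction}

The simplest non-vanishing gluon amplitudes are given by the formula of Parke and Taylor \cite{PT}. With two gluons $i,j$ of positive helicity and all others negative, the color-ordered amplitude is
\begin{equation}
 A(1,\dots,i^+,\dots,j^+,\dots,n)=\frac{[i\,j]^4}{[1\,2][2\,3]\cdots[n\,1]}\,.
\end{equation}
This is the $\MHVb$ sector, whose supersymmetric completion is due to Nair \cite{Nair}. Amplitudes with $k+2$ positive helicities form the $\Nk$ sector. For $k>0$ they depend on both kinds of spinors, and in general they have multiparticle poles.

Building on the position-space solution of the anti-self-dual Yang--Mills equations in \cite{KS}, Kakkad and Kotko \cite{KK} showed that the Parke--Taylor denominator can be produced without any integral kernel. Their fields are multiplied along a closed path in an anti-self-dual (ASD) plane, where each step remembers the slope of the previous one. Derivatives along the path then give those components of Nair's superamplitude in which every $SU(4)$ index is shared by neighboring legs. The sectors $k>0$ and gravity are listed in \cite{KK} as outside the construction, and finding paths that leave the plane and generate the other sectors is posed as an open problem.

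There are two established ways to go beyond $k=0$. One joins MHV vertices by propagators \cite{CSW,Mansfield}; a recent position-space version lives at null infinity \cite{OSW}. The terms of on-shell recursion give a related expansion, in which each term is associated with a lightlike $(2k+1)$-gon \cite{KoSo}. In these approaches the amplitude is a sum of many terms with explicit weights. The other way is the formula of Witten, Roiban, Spradlin and Volovich \cite{Witten,RSV}. It is a single integral over twistor curves of degree $k+1$, weighted by a Parke--Taylor kernel on the curve.

For gravity the corresponding formula is that of Cachazo and Skinner \cite{CS,CMS}, which contains two determinants generalizing the one of Hodges \cite{Hodges}. Such determinants are related to sums over trees \cite{BDPR,NSVW} by the matrix-tree theorem \cite{FH,AM}, and MHV amplitudes can also be written as sums over ordered chains \cite{MS}. Tree expansions underlie the more recent generating functionals \cite{AMS,Mason} and Ward identities \cite{GHM}, in which a subset of the legs is singled out.

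We ask whether the whole tree-level S-matrix can be generated in the manner of \cite{KK}, and how far the path must depart from the ASD plane to do so. We obtain three results.
\begin{enumerate}[label=\Roman*.]
\item A single closed path with $k$ additional self-dual steps generates every component of the $\Nk$ superamplitude of $\Ncal=4$ super Yang--Mills theory.
\item A product of $k+3$ open paths of the same kind generates the $\Nk$ superamplitude of $\Ncal=8$ supergravity, with no determinant and no preferred legs.
\item Fewer than $k$ steps out of the ASD plane are never enough, even if arbitrary derivatives, rational kernels in the slopes and finite sums of functionals are allowed.
\end{enumerate}
The MHV degree is therefore exactly the least number of steps by which a path has to leave the ASD plane. The proofs of I and II take the known rational-curve formulas as input. What is new there is the position-space functionals and the removal of all kernels and determinants. The proof of III uses only tree-level factorization.

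Section~\ref{sec:bg} fixes the conventions and states the formulas we rely on. Section~\ref{sec:YM} defines the integrals over complex paths and proves I. Sections~\ref{sec:GR} and~\ref{sec:bound} prove II and III. The genericity statements needed along the way are proved in Appendix~\ref{app}.

\section{Background material}
\label{sec:bg}

\subsection{Light-front kinematics}

\paragraph{Null planes.}
We use the double-null coordinates of \cite{KK},
\[
 x\cdot p=x^+p^-+x^-p^+-x^\bullet p^\star-x^\star p^\bullet .
\]
Null vectors $\eta$, $\varepsilon_\perp^\pm$ and $\varepsilon^+_\alpha$ are defined by
\begin{equation}
 \eta\cdot p=p^+,\qquad \varepsilon^+_\perp\cdot p=p^\bullet,\qquad
 \varepsilon^-_\perp\cdot p=p^\star,\qquad
 \varepsilon^+_\alpha=\varepsilon^+_\perp-\alpha\,\eta\,.
\end{equation}
The ASD plane $\Pi^+(x)$ through $x$ is spanned by $\varepsilon^+_\perp,\eta$, and the self-dual (SD) plane $\Pi^-(x)$ by $\varepsilon^-_\perp,\eta$. Both are totally null planes in complexified Minkowski space, and both lie in the light front $x^+=\mathrm{const}$.

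\paragraph{Spinors and superfields.}
For a massless momentum put $\alpha_i=p_i^\bullet/p_i^+$, so that $p_i^-=\alpha_ip_i^\star$. We work with the spinors
\begin{equation}
 \lambda_i=(p_i^\star,\,p_i^+),\qquad \tlam_i=(\alpha_i,\,1),\qquad
 \ab ij=p_i^+p_j^\star-p_i^\star p_j^+\,.
 \label{eq:frame}
\end{equation}
Up to a numerical constant, the canonical spinors of \cite{KK} are $\lambda_i/\sqrt{p_i^+}$ and $\sqrt{p_i^+}\,\tlam_i$. The canonical Grassmann variables $\tilde\eta_i^A$, $A=1,\dots,\Ncal$, correspond to $\kappa_i=\sqrt{p_i^+}\,\tilde\eta_i$. Here $\Ncal=4$ for gauge theory and $\Ncal=8$ for gravity, and the component of Grassmann degree zero has helicity $-\Ncal/4$. By little-group scaling, a superamplitude in the canonical frame is $\prod_i(p_i^+)^{-\Ncal/4}$ times its value in the frame \eqref{eq:frame}.

The component fields are collected in a superfield $\Phi(x,\chi)$. Its plane waves are $e^{-ip_i\cdot x+\kappa_i\cdot\chi}$, multiplied in gauge theory by a generator $T_i$. To obtain the \emph{$n$-point output} of a functional, we insert a sum of $n$ plane waves, keep the term linear in each, and strip off $(2\pi)^4\delta^4(\sum_ip_i)$. In gauge theory we also take the coefficient of $\Tr(T_1\cdots T_n)$.

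\paragraph{The Parke--Taylor functional.}
After a relabeling, the functional of \cite{KK} is
\begin{equation}
 \int d^4x\sum_{n\ge3}\Tr\prod_{i\in\mathbb Z_n}\int ds_i\,d\sigma_i\int_{-\infty}^0d\tau_i\;
 \partial_-\phi\big(x+\tau_i\,\varepsilon^+_{\sigma_{i-1}}+s_i\,\varepsilon^+_{\sigma_i}\big)\,.
 \label{eq:KK}
\end{equation}
The $s_i$ integral sets $\sigma_i=\alpha_i$, and the $\tau_i$ integral produces the inverse of $v_{(i-1)i}=p_i^+(\alpha_i-\alpha_{i-1})$. We call a functional \emph{kernel-free} if, as here, the measure is flat and no function of the path parameters multiplies the fields.

\subsection{Tree amplitudes from rational curves}

Let $d=k+1$, and let $\rho=(P,Q)$ be a pair of polynomials in $\sigma$ of degree at most $d$, with coefficients $P_m,Q_m$. In the canonical frame the $\Nk$ superamplitude $\mathcal A_{n,k}$, with couplings stripped, is given by
\begin{multline}
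 \delta^4\Big(\sum_i\lambda_i\tlam_i\Big)\mathcal A_{n,k}
 =\prod_i(p_i^+)^{-\Ncal/4}\int\frac{d^n\sigma\,d^nt\,d^{2d+2}\rho}{\mathrm{vol}\,G}\;
 I\;\prod_it_i^{1-\Ncal/2}\,\delta^2\big(\tlam_i-t_i\rho(\sigma_i)\big)\\
 \times\prod_{m=0}^d\delta^2\Big(\sum_it_i\sigma_i^m\lambda_i\Big)\,
 \delta^{\Ncal}\Big(\sum_it_i\sigma_i^m\kappa_i\Big)\,.
 \label{eq:curve}
\end{multline}
The bosonic delta functions are holomorphic: one sums over all complex solutions with distinct $\sigma_i$ and divides by the Jacobian, without taking its modulus. The group $G$ consists of M\"obius transformations and opposite rescalings of $\rho$ and $t$. Each orbit of solutions is counted once, with the Faddeev--Popov determinant of the generators
\begin{equation}
 \delta\rho=\sigma^2\rho'-(k+1)\sigma\rho\,,\qquad \delta\rho=\rho\,,\qquad
 \delta\rho=\sigma\rho'\,,\qquad\delta\rho=\rho'\,.
 \label{eq:gens}
\end{equation}
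The two integrands are
\begin{equation}
 I_{\rm YM}=\prod_{i\in\mathbb Z_n}\frac1{\sigma_i-\sigma_{i-1}}\,,\qquad
 I_{\rm GR}=\mathcal R(P,Q)\,\frac{\det H_{\hat R}}{\Delta(\sigma_R)^2}\,.
 \label{eq:I}
\end{equation}
Here $\mathcal R$ is the resultant of two binary forms of degree $d$, $\Delta$ is the Vandermonde determinant, and
\[
 H_{ij}=\frac{t_it_j\ab ij}{\sigma_i-\sigma_j}\quad(i\ne j),\qquad H_{ii}=-\sum_{j\ne i}H_{ij}\,.
\]
The matrix $H_{\hat R}$ is obtained by deleting the rows and columns in a set $R$ of $k+3$ legs. On the solutions, $\sum_jH_{ij}f(\sigma_j)=0$ for every polynomial $f$ of degree at most $k+2$, and $I_{\rm GR}$ does not depend on $R$.

Equation~\eqref{eq:curve} is the parity conjugate of the formulas of \cite{Witten,RSV} and \cite{CS}, which were proved in \cite{Skinner} and \cite{CMS}. The resultant form of one of the gravity determinants is from \cite{Cachazo}. We use \eqref{eq:curve} to fix the normalization of $\mathcal A_{n,k}$.

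\section{Yang--Mills functional on the light front}
\label{sec:YM}

\subsection{Integrals over complex paths}
\label{sub:int}

In real Minkowski space $p^\bullet$ is complex, so the $s_i$ integrals in \eqref{eq:KK} need a prescription. For $k>0$ the relevant slopes can be complex in any signature. We therefore start by defining the integrals, in the generality needed in Section~\ref{sec:bound}.

A \emph{path functional} has directions $z=(z_1,\dots,z_N)$ ranging over a Zariski-open set $U\subset\mathbb C^N$, the same number of line parameters $\ell_a$, and finitely many half-line parameters $\tau_b$. Its fields are placed at
\begin{equation}
 y_i=x+\sum_a\ell_a\,e_{ai}(z)+\sum_b\tau_b\,f_{bi}(z)\,,
 \label{eq:general}
\end{equation}
where $x$ is real and the vectors $e_{ai},f_{bi}$ are rational in $z$ and regular on $U$. Put
\begin{equation}
 E_a=\sum_ip_i\cdot e_{ai}\,,\qquad L_b=\sum_ip_i\cdot f_{bi}\,,\qquad
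 J=\det\frac{\partial E}{\partial z}\,.
\end{equation}
The integrals are defined as follows.
\begin{enumerate}[label=(\roman*)]
\item The fields are functions on real Minkowski space. A field at $y_i$ is evaluated at $\re\,y_i+\varpi_i$, where $\varpi_i=\sum_ad\bar\ell_a\wedge d\bar e_{ai}$. This two-form is nilpotent, so the Taylor expansion in it terminates.
\item The symbol $\int d\ell_a\,dz_a$ means $\frac{i}{16\pi^2}\int d\ell_a\wedge dz_a\wedge(\cdots)$. These integrals are taken jointly over $\mathbb C^N\times U$.
\item Each half-line is averaged over its phase,
\[
 \int d\tau\,F(\tau)=-\frac1{2\pi}\int_0^{2\pi}d\psi\,e^{i\psi}\int_0^\infty dr\,F(re^{i\psi})\,.
\]
\item We insert $e^{-\delta\sum|\ell_a|^2-\epsilon\sum|\tau_b|}$ and a smooth cutoff of compact support in $U$. We then let $\delta\to0$, next $\epsilon\to0$, and finally let the region where the cutoff equals one exhaust $U$. The $x$ integral is done last.
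\end{enumerate}
Items (i) and (ii) adapt the Mathai--Quillen representation of a delta form \cite{MQ}; see \cite{Ohmori} for a related localization in the ambitwistor string.

\paragraph{The integration rule.}
Let the momenta be real. Suppose that $E$ has finitely many zeros in $U$, and that $J$ and all $L_b$ are non-zero there. Then for every $h$ holomorphic on $U$,
\begin{equation}
 \int\prod_ad\ell_a\,dz_a\prod_bd\tau_b\;h(z)\prod_ie^{-ip_i\cdot y_i}
 =e^{-ix\cdot\sum_ip_i}\sum_{z\in U,\;E=0}\frac hJ\prod_b\frac i{L_b}\,.
 \label{eq:rule}
\end{equation}

\paragraph{Proof of the rule.}
With the regulators in place all integrals converge absolutely. Apart from the factor containing $x$, the product of plane waves is
\[
 \exp\Big(-i\,\re\sum_a\ell_aE_a-i\,\re\sum_b\tau_bL_b-i\sum_ad\bar\ell_a\wedge d\bar E_a\Big).
\]
A half-line gives the smooth function
\[
 -\frac1{2\pi}\int_0^{2\pi}\frac{e^{i\psi}\,d\psi}{\epsilon+i\,\re(e^{i\psi}L)}
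 =\frac iL\Big(1-\frac{\epsilon}{\sqrt{\epsilon^2+|L|^2}}\Big).
\]
The top-degree part of the form is $(-i)^N\bar J\prod_ad\bar\ell_a\wedge d\bar z_a$, and $d\ell\wedge dz\wedge d\bar\ell\wedge d\bar z=4\,d^2\ell\,d^2z$. As $\delta\to0$, each $\ell_a$ integral tends to $(2\pi)^2\delta^2(E_a)$. The numerical factors cancel against the normalization in (ii). The $z$ integral gives $\bar J/|J|^2=1/J$ at each zero, and the remaining two limits give \eqref{eq:rule}.

\subsection{The path and the functional}

Introduce $k$ independent sets of complex parameters $(a_j,c_j,u_j,r_j)$, and Grassmann parameters $\theta,\theta',\theta_j$ with $\Ncal$ components each. Define
\begin{equation}
 b(\sigma)=\sum_{j=1}^k\frac{a_j}{\sigma-c_j}\,,\qquad
 \xi(\sigma)=\sum_{j=1}^k\frac{u_j\,\varepsilon^-_\perp+r_j\,\eta}{\sigma-c_j}\,,\qquad
 \chi(\sigma)=\theta+\sigma\theta'+\sum_{j=1}^k\frac{\theta_j}{\sigma-c_j}\,.
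\end{equation}
The points of the path are
\begin{equation}
 y_i=x+\xi(\sigma_i)+\tau_i\,\varepsilon^+_{\sigma_{i-1}+b(\sigma_i)}
 +s_i\,\varepsilon^+_{\sigma_i+b(\sigma_i)}\,.
 \label{eq:path}
\end{equation}
The displacement $\xi$ consists of $k$ null steps in the SD plane. It is followed by the two ASD steps of \eqref{eq:KK}, with both slopes shifted by $b$. As in \eqref{eq:KK}, slot $i$ remembers only the variable $\sigma_{i-1}$ of its neighbor. All points have $y_i^+=x^+$.

The line parameters are $s_i,u_j,r_j$ and the directions are $\sigma_i,a_j,c_j$. The set $U$ is defined by requiring all the $\sigma_i$ and $c_j$ to be distinct and all $a_j\neq0$. With the flat measure
\[
 d\mu_k=\frac1{(k+1)!}\;d^4x\;d^\Ncal\theta\,d^\Ncal\theta'\prod_{j=1}^kdu_j\,da_j\;dr_j\,dc_j\;d^\Ncal\theta_j
\]
and $\Ncal=4$, we define
\begin{equation}
 \mathcal F_k[\Phi]=\int d\mu_k\sum_{n\ge3}\frac1n\,\Tr\prod_{i\in\mathbb Z_n}
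 \int ds_i\,d\sigma_i\,d\tau_i\;\partial_-\Phi\big(y_i,\chi(\sigma_i)\big)\,.
 \label{eq:F}
\end{equation}

\paragraph{Result I.}
\emph{For all $k\ge0$, $n\ge4$ and generic real massless momenta with zero sum, the $n$-point output of $\mathcal F_k$ is $\pm\mathcal A^{\rm YM}_{n,k}$.}

Here and below, $\pm$ in an amplitude formula denotes a sign that depends only on $n$ and $k$. Thus $\sum_k\mathcal F_k$ generates all helicity sectors.

\subsection{Momentum space}
\label{sub:YMmom}

We first reduce the functional and then bring \eqref{eq:curve} to the same form. Steps 2--4 are done for general $\Ncal$, since they are needed again for gravity.

\paragraph{Step 1: the path integrals.}
The coefficients of $s_i,u_j,r_j$ in $\sum_ip_i\cdot y_i$ are
\begin{equation}
 E_{s_i}=p_i^+\big(\alpha_i-\sigma_i-b(\sigma_i)\big)\,,\qquad
 (E_{u_j},E_{r_j})=\sum_i\frac{\lambda_i}{\sigma_i-c_j}\,.
 \label{eq:E}
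\end{equation}
When $E_{s_i}=0$, the coefficient of $\tau_i$ is
\begin{equation}
 L_i=p_i^+\big(\alpha_i-\sigma_{i-1}-b(\sigma_i)\big)=p_i^+(\sigma_i-\sigma_{i-1})\,.
 \label{eq:L}
\end{equation}
The derivative $\partial_-$ gives $-ip_i^+$, and the Berezin integrals give, up to sign,
\begin{equation}
 \Theta=\delta^\Ncal\Big(\sum_i\kappa_i\Big)\,\delta^\Ncal\Big(\sum_i\sigma_i\kappa_i\Big)
 \prod_j\delta^\Ncal\Big(\sum_i\frac{\kappa_i}{\sigma_i-c_j}\Big)\,.
\end{equation}
The factor $1/n$ cancels against the $n$ cyclic placements of the plane waves. By \eqref{eq:rule} the output is
\begin{equation}
 \pm\frac1{(k+1)!}\sum_{E=0}\frac\Theta J\prod_{i\in\mathbb Z_n}\frac1{\sigma_i-\sigma_{i-1}}\,.
 \label{eq:Fout}
\end{equation}
The next three steps identify the zeros of $E$ with the solutions of \eqref{eq:curve}. By Appendix~\ref{app} these are finite in number and non-degenerate, so the hypotheses of \eqref{eq:rule} hold.

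\paragraph{Step 2: fixing the group $G$.}
In \eqref{eq:curve} we have
\[
 \delta^2\big(\tlam_i-t_i\rho(\sigma_i)\big)=\delta\big(\alpha_i-t_iP(\sigma_i)\big)\,\delta\big(1-t_iQ(\sigma_i)\big).
\]
The $t_i$ integral sets $t_i=1/Q(\sigma_i)$ and supplies one more factor of $t_i$.

For generic momenta the binary form $Q$ has $k+1$ distinct roots, none of them shared with $P$ (Appendix~\ref{app}). Move one root to $\sigma=\infty$. A unique affine map of $\sigma$ then gives $P/Q=\sigma+O(1/\sigma)$, and a rescaling makes $Q$ monic. These conditions read
\begin{equation}
 Q_d=0\,,\qquad Q_{d-1}=1\,,\qquad P_d=1\,,\qquad P_{d-1}-Q_{d-2}=0\,,
 \label{eq:slice}
\end{equation}
with $Q_{-1}=0$. Each orbit meets this slice $k+1$ times, once for each root, so we must divide by $k+1$. The variations of \eqref{eq:slice} under the generators \eqref{eq:gens} give the Faddeev--Popov determinant
\[
 \det\begin{pmatrix}-1&*&*&*\\0&1&1&0\\0&d-1&d&*\\0&0&0&1\end{pmatrix}=-1\,.
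\]

\paragraph{Step 3: partial fractions.}
On the slice write
\[
 Q=\prod_{j=1}^k(\sigma-c_j)\,,\qquad P=\sigma Q+\sum_ja_j\,\frac Q{\sigma-c_j}\,,
\]
so that $P/Q=\sigma+b(\sigma)$. The coefficient matrix of the $k$ polynomials $Q/(\sigma-c_j)$ has determinant $\pm\Delta(c)$. Indeed, evaluating them at $c_1,\dots,c_k$ multiplies this matrix by a Vandermonde matrix and gives a diagonal matrix with determinant $\prod_jQ'(c_j)=\pm\Delta(c)^2$. The measure on the remaining $2k$ coefficients of $\rho$ is therefore
\[
 d^kQ\;d^kP=\pm\frac1{k!}\,\Delta(c)^2\,d^kc\;d^ka\,,
\]
where $k!$ counts the orderings of the roots.

For the same reason, the polynomials $Q,\ \sigma Q,\ Q/(\sigma-c_j)$ are related to $1,\sigma,\dots,\sigma^d$ by a matrix of determinant $\pm\Delta(c)$. Since $t_i=1/Q(\sigma_i)$, the second line of \eqref{eq:curve} becomes
\begin{equation}
 \Delta(c)^{2-\Ncal}\;\Theta\;\delta^2\Big(\sum_i\lambda_i\Big)\,\delta^2\Big(\sum_i\sigma_i\lambda_i\Big)
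 \prod_j\delta(E_{u_j})\,\delta(E_{r_j})\,.
 \label{eq:deltas}
\end{equation}

\paragraph{Step 4: momentum conservation.}
The remaining delta functions in the first line of \eqref{eq:curve} are $\prod_ip_i^+\delta(E_{s_i})$. On $E=0$,
\[
 \sum_i\sigma_i\lambda_i=\sum_i\alpha_i\lambda_i-\sum_ja_j\sum_i\frac{\lambda_i}{\sigma_i-c_j}=\sum_i\alpha_i\lambda_i\,.
\]
Hence the first two bosonic factors in \eqref{eq:deltas} combine to $\pm\delta^4(\sum_i\lambda_i\tlam_i)$. The same identity shows that, when momentum is conserved, every zero of $E$ in $U$ is a solution of \eqref{eq:curve}.

\paragraph{Collecting the factors.}
We have found
\begin{equation}
 \mathcal A_{n,k}=\pm\frac{\prod_i(p_i^+)^{1-\Ncal/4}}{(k+1)!}\sum_{E=0}\frac\Theta J\;
 \Delta(c)^{4-\Ncal}\;I\,\prod_it_i^{2-\Ncal/2}\,.
 \label{eq:master}
\end{equation}
For $\Ncal=4$ the powers of $p_i^+$, $t_i$ and $\Delta(c)$ all disappear, and \eqref{eq:master} coincides with \eqref{eq:Fout}. This proves Result I. The cancellation of $\Delta(c)$ reflects the Calabi--Yau property of $\mathbb{CP}^{3|4}$ \cite{Witten}, and it is the reason why the $k$ steps can be integrated independently.

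For $k=0$, Step 1 does not use the mass shell. It gives $\pm\Theta/\prod_iv_{(i-1)i}$ for all $n\ge3$, which contains the off-shell Parke--Taylor factor of \cite{KK} without the factors $\mathrm{sgn}\,p_i^+$ that appear there.

\subsection{Components from derivatives along the path}
\label{sub:comp}

The Grassmann variables can be traded for derivatives. For a set $S$ of $k+2$ legs let
\[
 M_S=\det\Big(1,\ \sigma_i,\ \frac1{\sigma_i-c_1},\dots,\frac1{\sigma_i-c_k}\Big)_{i\in S}.
\]
Consider the component of $\Theta$ in which $\tilde\eta^A$ is carried by the legs in $S_A$. Up to the sign from ordering the Grassmann variables, it is $\prod_A\big(M_{S_A}\prod_{i\in S_A}\sqrt{p_i^+}\big)$. On $E=0$, column operations replace $\sigma_i$ by $\alpha_i$ in the second column. Hence $M_S\prod_{i\in S}p_i^+$ is, up to a constant phase, the eigenvalue of
\begin{equation}
 \mathcal D_S=\det\big(\partial_-^{(i)},\ \partial_\star^{(i)},\ \partial^{(i)}_{r_1},\dots,\partial^{(i)}_{r_k}\big)_{i\in S}\,.
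\end{equation}
Here $\partial^{(i)}_{r_j}=(\partial y_i/\partial r_j)\cdot\partial$, and each derivative acts on the field in slot $i$ only.

Pure gluon amplitudes are thus obtained without superspace, by acting with
\[
 \mathcal D_S^{\,\Ncal}\prod_{i\in S}\big(\partial_-^{(i)}\big)^{-\Ncal/2}
\]
on the set $S$ of positive-helicity fields, which need not be adjacent. The same prescription with $\Ncal=8$ applies to gravitons in the next section. For $k=0$ and $S=\{m-1,m\}$, the operator $\mathcal D_S$ acts, up to sign, like the operator $\partial_-^{(m-1)}\partial_{\tau_m}$ of \cite{KK}.

\section{Gravity functional}
\label{sec:GR}

\subsection{Open paths and Poisson brackets}

Let $\Ncal=8$. We introduce $k+3$ further half-line parameters $\nu_1,\dots,\nu_{k+3}$ and add to every point \eqref{eq:path} the displacement
\begin{equation}
 \Big[(\nu_1+\nu_2+\nu_3)\,\sigma_i^2+\sum_{j=1}^k\frac{\nu_{j+3}}{a_j(\sigma_i-c_j)^2}\Big]\,\eta\,.
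 \label{eq:nu}
\end{equation}
These steps are parallel to $\eta$, so they add no motion out of the ASD plane. We also open the path by omitting the $\tau_1$ step. Write $\Phi_i=\Phi(y_i,\chi(\sigma_i))$, and let $\{f,g\}=\partial_-f\,\partial_\bullet g-\partial_\bullet f\,\partial_-g$ act on the dependence on $x$. Define
\begin{align}
 \Psi&=\sum_{m\ge1}\int\prod_{i=1}^mds_i\,d\sigma_i\prod_{i=2}^md\tau_i\;
 \{\cdots\{\{\Phi_1,\Phi_2\},\Phi_3\},\dots,\Phi_m\}\,,\\
 \mathcal G_k[\Phi]&=\int d\mu_k\,d\nu_1\cdots d\nu_{k+3}\;\frac{\Psi^{k+3}}{(k+3)!}\,.
 \label{eq:G}
\end{align}
The integrals in the different factors $\Psi$ are performed jointly with the outer ones, as in Section~\ref{sub:int}.

\paragraph{Result II.}
\emph{For all $k\ge0$, $n\ge4$ and generic real massless momenta with zero sum, the $n$-point output of $\mathcal G_k$ is $\pm i^n\mathcal A^{\rm GR}_{n,k}$.}

\subsection{Momentum space}

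The multilinear part of $\Psi^{k+3}/(k+3)!$ is a sum over the partitions of the legs into $k+3$ non-empty ordered lists. If we label $s_i,\sigma_i$ by the legs, then $E$, $J$ and $\Theta$ are the same in every term and are given by Section~\ref{sub:YMmom}. We can therefore do the sum at a fixed zero of $E$.

\paragraph{Step 1: from chains to trees.}
The bracket of two plane waves gives the factor $\ab ij$ of \eqref{eq:frame}, which is bilinear in the momenta. By \eqref{eq:L}, a list $(i_1,\dots,i_m)$ contributes
\[
 \prod_{l=2}^m\frac{i}{p^+_{i_l}}\;\frac{\sum_{l'<l}\ab{i_{l'}}{i_l}}{\sigma_{i_l}-\sigma_{i_{l-1}}}\,.
\]
Expanding the numerator assigns to each $i_l$ an earlier leg as its parent. This defines a tree rooted at $i_1$. For a fixed rooted tree, the sum over all lists in which parents precede their children obeys the eikonal identity
\begin{equation}
 \sum_{\rm lists}\ \prod_{l=2}^m\frac1{\sigma_{i_l}-\sigma_{i_{l-1}}}
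 =\prod_{\rm edges}\frac1{\sigma_{\rm child}-\sigma_{\rm parent}}\,.
 \label{eq:eik}
\end{equation}
To see this, remove a leaf $q$. Reinserting it between consecutive entries $j,j'$ multiplies a term by $(\sigma_q-\sigma_j)^{-1}-(\sigma_q-\sigma_{j'})^{-1}$. Reinserting it after the last entry $j$ multiplies the term by $(\sigma_q-\sigma_j)^{-1}$. The sum over all positions after the parent of $q$ telescopes, and \eqref{eq:eik} follows by induction.

Every edge thus carries the symmetric weight $\omega_{ij}=\ab ij/(\sigma_j-\sigma_i)$, and every leg other than the root carries $i/p^+$.

\paragraph{Step 2: from forests to minors.}
Let $\varphi_{ij}=-\omega_{ij}$ for $i\ne j$ and $\varphi_{ii}=\sum_{j\ne i}\omega_{ij}$. The matrix-tree theorem \cite{Chaiken} states that $\det\varphi_{\hat R}$ is the sum of $\prod_{\rm edges}\omega$ over the spanning forests in which each tree contains exactly one element of $R$. The sum over partitions and lists is therefore
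\begin{equation}
 \frac{i^{\,n-k-3}}{\prod_ip_i^+}\sum_{|R|=k+3}\det\varphi_{\hat R}\prod_{r\in R}p_r^+\,.
 \label{eq:forest}
\end{equation}

We have $H_{ij}=t_it_j\varphi_{ij}$ for all $i,j$. Off the diagonal this is the definition, and on the diagonal it holds because $H$ annihilates the vector $Q(\sigma_j)=1/t_j$. Let $F$ be the $n\times(k+3)$ matrix with rows
\[
 \Big(1,\ \sigma_i,\ \sigma_i^2,\ \frac1{\sigma_i-c_1},\dots,\frac1{\sigma_i-c_k}\Big).
\]
As in Step 3 of Section~\ref{sub:YMmom}, its minor on the rows $R$ is $F_R=\pm\Delta(c)\Delta(\sigma_R)\prod_{r\in R}t_r$. Consequently
\begin{equation}
 \frac{\det H_{\hat R}}{\Delta(\sigma_R)^2}=D\,\Delta(c)^2\prod_it_i^2\,,\qquad
 D\equiv\frac{\det\varphi_{\hat R}}{F_R^2}\,,
 \label{eq:D}
\end{equation}
and $D$ does not depend on $R$.

\paragraph{Step 3: the sum over roots.}
By the Cauchy--Binet formula,
\[
 \sum_R\det\varphi_{\hat R}\prod_{r\in R}p_r^+=D\sum_RF_R^2\prod_{r\in R}p_r^+=D\det\Gamma\,,\qquad
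 \Gamma=F^T\mathrm{diag}(p_i^+)\,F\,.
\]
The Gram matrix $\Gamma$ simplifies because the weights are the $p_i^+$. By \eqref{eq:deltas}, the sum $\sum_ip_i^+f(\sigma_i)$ vanishes whenever $f$ is a linear combination of $1$, $\sigma$ and the $1/(\sigma-c_j)$. This includes
\[
 f=\frac1{(\sigma-c_j)(\sigma-c_l)}\quad(j\ne l)\qquad\text{and}\qquad
 f=\frac{\sigma^m}{\sigma-c_j}\quad(m=0,1,2).
\]
Define
\begin{equation}
 g_0=\sum_ip_i^+\sigma_i^2\,,\qquad g_j=\sum_i\frac{p_i^+}{(\sigma_i-c_j)^2}\,.
 \label{eq:g}
\end{equation}
Then $\Gamma$ is the direct sum of $\mathrm{diag}(g_1,\dots,g_k)$ and a $3\times3$ block. That block has $g_0$ on its antidiagonal and zeros above it. Hence
\begin{equation}
 \det\Gamma=-\,g_0^3\prod_{j=1}^kg_j\,.
 \label{eq:gram}
\end{equation}

\paragraph{Step 4: the $\nu$ integrals.}
By \eqref{eq:nu}, the coefficient of each of $\nu_1,\nu_2,\nu_3$ in $\sum_ip_i\cdot y_i$ is $g_0$, and that of $\nu_{j+3}$ is $g_j/a_j$. These are non-zero by Appendix~\ref{app}. The $\nu$ integrals therefore give $i^{k+3}g_0^{-3}\prod_j(a_j/g_j)$, which cancels all the $g$'s in \eqref{eq:gram}. Together with \eqref{eq:forest}, the output of $\mathcal G_k$ is
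\begin{equation}
 \pm\frac{i^n}{(k+1)!\,\prod_ip_i^+}\sum_{E=0}\frac\Theta J\;D\prod_ja_j\,.
 \label{eq:Gout}
\end{equation}

\paragraph{Step 5: comparison with the amplitude.}
On the slice \eqref{eq:slice},
\[
 \mathcal R(P,Q)=\pm\prod_jP(c_j)=\pm\prod_ja_jQ'(c_j)=\pm\Delta(c)^2\prod_ja_j\,.
\]
With \eqref{eq:D} this gives $I_{\rm GR}=\pm D\,\Delta(c)^4\prod_it_i^2\prod_ja_j$. In \eqref{eq:master} with $\Ncal=8$ the factors $\Delta(c)$ and $t_i$ cancel again, leaving \eqref{eq:Gout} without the factor $i^n$. This proves Result II.

\subsection{Five points}

The first case beyond \cite{KK} is $k=1$, $n=5$, and it can be evaluated directly as a check. We omit signs and the little-group factors of $p^+$. Put $\zeta_i=\sigma_i-c$. Eliminating the $\zeta_i$ from the Jacobian of \eqref{eq:E} gives
\[
 J=\ab AB\prod_i\Big(1-\frac a{\zeta_i^2}\Big)\,,\qquad
 A=\sum_i\frac{\lambda_i}{\zeta_i^2-a}\,,\qquad B=\sum_i\frac{\lambda_i}{\zeta_i(\zeta_i^2-a)}\,.
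\]
Let $\Pi(y)=\prod_i(y-\zeta_i)$, $Z=\prod_i\zeta_i$ and $\Delta=\Delta(\zeta)$. The constraints $\sum_i\lambda_i\zeta_i^m=0$, $m=-1,0,1$, are equivalent to
\[
 \sum_i\frac{\lambda_i}{y-\zeta_i}=\frac{y\,(\mu_0+\mu_1y)}{\Pi(y)}
\]
for two spinors $\mu_0,\mu_1$. Put $\gamma=\ab{\mu_0}{\mu_1}$. Setting $y=\pm\sqrt a$ gives $\ab AB=\gamma/\prod_i(\zeta_i^2-a)$, and the residues at $y=\zeta_i$ give the $\lambda_i$. If $l,m$ are the two negative-helicity legs and $S$ is their complement, we find
\begin{gather*}
 J=\frac\gamma{Z^2}\,,\qquad M_S=\frac{\Delta\,\ab lm}{\gamma Z}\,,\qquad
 \prod_i\ab{i-1}i=\frac{\gamma^5Z^2}{\Delta^4}\prod_i(\zeta_i-\zeta_{i-1})\,,\\
 D=\frac{\gamma Z^2}{\Delta^2}\,,\qquad \prod_{i<j}\ab ij=\frac{\gamma^{10}Z^4}{\Delta^7}\,,\qquad
 \det(p_1,p_2,p_3,p_4)=\frac{a\gamma^2}\Delta\,,
\end{gather*}
where the last determinant is taken in double-null components. The summands of \eqref{eq:Fout} and \eqref{eq:Gout} are then
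\[
 \frac{M_S^4}{J\prod_i(\zeta_i-\zeta_{i-1})}=\frac{\ab lm^4}{\prod_i\ab{i-1}i}\,,\qquad
 \frac{M_S^8\,aD}J=\frac{\ab lm^8\det(p_1,p_2,p_3,p_4)}{\prod_{i<j}\ab ij}\,.
\]
These are the five-point MHV amplitudes of gluons \cite{PT} and gravitons \cite{BGK}. There is one orbit of solutions \cite{CHY}, hence two zeros of $E$, which cancel the factor $1/2!$.

\section{The least number of steps out of the anti-self-dual plane}
\label{sec:bound}

Consider any path functional \eqref{eq:general} that satisfies the hypotheses of \eqref{eq:rule} for generic massless momenta with zero sum. Its steps need not be null, and the path may branch. Its output is the rational function
\begin{equation}
 K(p)=\sum_{z\in U,\;E=0}\frac{h(z,p)}{J\prod_bL_b}\,.
 \label{eq:K}
\end{equation}
We allow $h$ to be any function that is rational in $z,p_i^+,p_i^\bullet$, regular on $U$ for generic momenta, and polynomial in $p_i^\star,p_i^-$. This covers all derivatives of the fields, inverse powers of $\partial_-$, Berezin integrals and rational kernels in $z$.

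Call a parameter $\ell_a$ or $\tau_b$ a \emph{transverse step} if it moves at least one point out of $\Pi^+(x)$, that is, if one of its vectors $e_{ai}$ or $f_{bi}$ has a $+$ or $\bullet$ component. The functionals of \cite{KK} have no transverse steps. The functionals $\mathcal F_k$ and $\mathcal G_k$ have exactly $k$, namely $u_1,\dots,u_k$.

\paragraph{Result III.}
\emph{Let $k\geq1$ and $n\ge k+4$. Let $A$ be the color-ordered gluon amplitude, or the graviton amplitude, in which legs $1,\dots,k+2$ have positive helicity and the others negative helicity. If $A$ is a finite sum of outputs \eqref{eq:K}, then at least one of the functionals has $k$ or more transverse steps.}

We construct a $k$-fold residue that is non-zero on $A$ and vanishes on every output with fewer than $k$ transverse steps. The equality is one of rational functions, so we may use complex momenta.

\paragraph{Step 1: the residue.}
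Fix generic $p_i^+$ and $p_i^\bullet$ with zero sums. The massless, momentum-conserving configurations with these values form the vector space
\[
 W_0=\Big\{p^\star\in\mathbb C^n:\ \sum_ip_i^\star=\sum_i\alpha_ip_i^\star=0\Big\}\,.
\]
For $j=1,\dots,k$ define the linear functions and subspaces
\[
 w_j=p^\star_{j+1}-p^+_{j+1}\,\frac{p_1^\star+\dots+p_j^\star}{p_1^++\dots+p_j^+}\,,\qquad
 W_j=\{w_1=\dots=w_j=0\}\subset W_0\,.
\]
On $W_j$ the spinors $\lambda_1,\dots,\lambda_{j+1}$ are proportional, so $p_1+\dots+p_{j+1}$ is massless. Thus $W_j$ is the space $W_0$ for $n-j$ legs, and it has dimension $n-j-2$.

Choose a generic point $q_j\in W_j$ for each $j=0,\dots,k$, and restrict all functions to the affine $k$-plane through these points. The $w_j$ are coordinates on this plane. Let $\Res$ denote the coefficient of $(w_1\cdots w_k)^{-1}$ when a function is expanded first in $w_1$, then in $w_2$, and so on.

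\paragraph{Step 2: the amplitude has a non-zero residue.}
At $w_1=0$ we have $\ab12=0$ and $[1\,2]\ne0$. By tree-level factorization $A$ has a simple pole there. The only three-point amplitude that contributes has helicities $(+,+,-)$, and it is a non-zero function of the $p^+$ and $p^\bullet$ alone. The residue is therefore a non-zero constant times the amplitude in which legs $1,2$ are replaced by one positive-helicity leg of momentum $p_1+p_2$.

After $k$ such steps we reach the $\MHVb$ amplitude with $n-k\ge4$ legs at the generic point $q_k$. This is finite and non-zero, so $\Res\,A\ne0$.

\paragraph{Step 3: a vector field that preserves the constraints.}
Take a functional with $m<k$ transverse steps. If a step is not transverse, its coefficient $E_a$ or $L_b$ involves only $p^+$ and $p^\bullet$, so it does not depend on $w$. Since $p_i^-=\alpha_ip_i^\star$, each of the other $m$ coefficients is affine in $w$, with coefficients rational in $z$.

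As $m<k$, there is a non-zero vector $V(z)\in\mathbb C(z)^k$ such that $V\cdot\partial_w$ annihilates all $E_a$ and $L_b$. Since $h$ is polynomial in $w$, there is also an $\hat h$, polynomial in $w$ and rational in $z$, with $V\cdot\partial_w\hat h=h$.

The vector field $V\cdot\partial_w$ preserves $d^Nz\wedge d^kw$, because $V$ does not depend on $w$. Now use $(E,w)$ as local coordinates. The vector field keeps its form, since it annihilates $E$, and the volume form becomes $J^{-1}d^NE\wedge d^kw$. Taking the Lie derivative of $\hat h/\prod_bL_b$ times the volume form in both coordinate systems gives
\begin{equation}
 \frac h{J\prod_bL_b}=\sum_{j=1}^k\frac{\partial}{\partial w_j}\bigg|_E
 \left(\frac{V^j\,\hat h}{J\prod_bL_b}\right).
 \label{eq:div}
\end{equation}

\paragraph{Step 4: the output has zero residue.}
The terms on the right of \eqref{eq:div} may be singular at $E=0$, so we pass to formal series. Let $\mathbb F$ be the field of iterated Puiseux series in $w_1,\dots,w_k$, expanded in the order used for $\Res$. It is algebraically closed by the Newton--Puiseux theorem, applied $k$ times. The map $\Res$ extends to $\mathbb F$, and it vanishes on derivatives because $\partial/\partial w_j$ never produces the power $w_j^{-1}$.

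Each zero $z^0(w)$ in \eqref{eq:K} is algebraic over $\mathbb C(w)$ and so has coordinates in $\mathbb F$. Since $J\ne0$ at $z^0$, the formal inverse function theorem expresses $z$ as a power series in $E$ with coefficients in $\mathbb F$ and constant term $z^0$. This substitution is invertible, so it sends no non-zero polynomial to zero. Every rational function of $(z,w)$ therefore becomes an iterated Laurent series in $E_1,\dots,E_N$ over $\mathbb F$.

Take the constant term in $E$ of \eqref{eq:div}. This operation commutes with the $w$ derivatives at fixed $E$. The left side is regular at $z^0$, so its constant term is the summand of \eqref{eq:K}. That summand is thus a sum of $w$ derivatives in $\mathbb F$, and its residue vanishes. Hence $\Res\,K=0$. Since $\Res$ is linear and $\Res\,A\ne0$, Result III follows.

\section{Conclusions and outlook}

The kernel-free construction of \cite{KK} extends to every helicity sector of tree-level gauge theory and gravity. The functionals \eqref{eq:F} and \eqref{eq:G} keep all fields on one light front and use only nearest-neighbor memory. Each unit of MHV degree requires one step out of the ASD plane, and by Result III this number cannot be lowered within the class \eqref{eq:K}. In particular, no choice of derivatives on paths confined to the ASD plane can generate a sector with $k>0$. The MHV-vertex expansion \cite{CSW} has the same count, with $k$ propagators in each of its diagrams.

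For gravity, the determinants disappear because of the factorization \eqref{eq:gram}. Summing over the roots of the forests with weights $p^+$ multiplies the reduced determinant by a product of $k+3$ factors, each of which a single half-line can remove.

Our statements are at tree level and for generic momenta. They do not address amplitudes supported on collinear configurations \cite{GLSSW}, loops, or massive states. For $k>0$ we have identified the outputs only on shell, and their off-shell relation to the vertices of the Wilson-line action \cite{KKS} remains open.

\appendix

\section{Solutions at generic momenta}
\label{app}

We show that for generic massless momenta with zero sum and $n\ge4$:
\begin{enumerate}[label=(\alph*)]
\item the equations in \eqref{eq:curve} have finitely many orbits of solutions, all non-degenerate;
\item the binary form $Q$ has $d$ distinct roots, none of them shared with $P$;
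\item the quantities $g_0,\dots,g_k$ in \eqref{eq:g} are non-zero.
\end{enumerate}
The parametrization and the dimension count below are standard \cite{CHY}.

The conditions $\sum_it_i\sigma_i^m\lambda_i=0$ for $m\le d$ are equivalent to
\[
 t_i\lambda_i=\frac{\tilde\rho(\sigma_i)}{\prod_{l\ne i}(\sigma_i-\sigma_l)}
\]
for a pair of polynomials $\tilde\rho=(\tilde P,\tilde Q)$ of degree at most $n-d-2$. If $k>n-4$, this forces all $\lambda_i$ to be proportional. There are then no solutions at generic momenta, and the amplitudes and outputs both vanish.

Let $k\le n-4$. The solutions are the triples $(\sigma,\rho,\tilde\rho)$ with
\begin{equation}
 \lambda_i\tlam_i=\frac{\tilde\rho(\sigma_i)\,\rho(\sigma_i)}{\prod_{l\ne i}(\sigma_i-\sigma_l)}\,.
 \label{eq:param}
\end{equation}
Modulo $G$, such triples form a smooth irreducible variety $X$ of dimension
\[
 n+2(d+1)+2(n-d-1)-4=3n-4\,.
\]
This is also the dimension of the space of massless momenta with zero sum. By Sard's theorem the map \eqref{eq:param} has finite fibers and non-zero Jacobian over generic momenta, which proves (a).

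The image of a proper closed subvariety of $X$ has dimension at most $3n-5$, so it misses generic momenta. We apply this to the subvarieties on which the discriminant of $Q$, the resultant of $P$ and $Q$, or the resultant of $Q$ and $\tilde Q$ vanishes. The first two give (b).

For (c), comparing poles in \eqref{eq:param} gives
\[
 \sum_i\frac{p_i^+}{y-\sigma_i}=\frac{Q(y)\,\tilde Q(y)}{\prod_i(y-\sigma_i)}\,.
\]
On the slice \eqref{eq:slice}, the derivative at $y=c_j$ and the coefficient of $y^{-3}$ at infinity give
\[
 g_j=-\frac{Q'(c_j)\,\tilde Q(c_j)}{\prod_i(c_j-\sigma_i)}\,,\qquad g_0=\tilde Q_{n-d-2}\,.
\]
These are non-zero because the roots of $Q$, including the one at infinity, are simple and are not roots of $\tilde Q$.

Real momenta are Zariski dense for $n\ge4$, so (a)--(c) also hold for generic real momenta.

\end{document}
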